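\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\inv}{^{-1}}
\newcommand{\Lzero}{\mathrm{L}^{0}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MAlgf}{\mathrm{MAlg}_f}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RG}{[\mathcal{R}_G]}
\newcommand{\RGt}{\widetilde{[\mathcal{R}_G]}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Polish full groups in infinite measure, without topological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
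Hoareau proved that the orbit full group of an infinite measure-preserving action of a locally compact Polish group is Polish for the topology of orbital convergence in measure. We give a short proof which puts no topology on the measure space, and which also covers his theorem on continuous actions with a locally finite measure. We then reprove his result that a Polish group topology on an ergodic full group is unique and lies between the weak and the uniform topologies, without using the Steinhaus property.
\end{abstract}

\tableofcontents

\section{Introduction}

Full groups go back to Dye \cite{Dye}, who worked with a probability measure. We work on a \textbf{standard $\sigma$-finite space} $(X,\lambda)$, that is, a standard Borel space with an atomless, infinite, $\sigma$-finite measure. Its measure-preserving Borel bijections, taken modulo null sets, form the group $\Aut(X,\lambda)$.

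\begin{defi}
A subgroup $\GG\leqslant\Aut(X,\lambda)$ is a \textbf{full group} if it contains every $T\in\Aut(X,\lambda)$ which agrees with an element of $\GG$ on each piece of some countable Borel partition of $X$. It is \textbf{ergodic} if every Borel set which is $\GG$-invariant modulo null sets is null or conull.
\end{defi}

Carderi and Le Maître \cite{CLM} attached a Polish full group to every Borel action of a Polish group on a standard probability space. Hoareau \cite{Hoa} carried their construction over to infinite measures.

\begin{defi}
Given a Borel action of a Polish group $G$ on $X$, the \textbf{orbit full group} $\RG$ consists of the $T\in\Aut(X,\lambda)$ such that $T(x)\in G\cdot x$ for almost every $x$. For $f\in\Lzero(X,\lambda,G)$ put $\Phi(f)(x)=f(x)\cdot x$, and let
\[
\RGt=\{f\in\Lzero(X,\lambda,G)\mid \Phi(f)\in\Aut(X,\lambda)\},
\]
with the topology of convergence in measure. The quotient topology for the surjection $\Phi:\RGt\to\RG$ is the \textbf{topology of orbital convergence in measure}, denoted by $\tau_m^o$.
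\end{defi}

Asking that $T(x)\in G\cdot x$ for all $x$ gives the same group, since $T$ can be replaced by the identity on a $T$-invariant null set. Our main purpose is to give a simpler proof of the following theorem.

\begin{thmi}[{\cite[Thm.~5.7]{Hoa}}; see Cor.~\ref{cor: lc}]\label{thmi: lc}
For every measure-preserving Borel action of a locally compact Polish group $G$ on a standard $\sigma$-finite space, $(\RG,\tau_m^o)$ is a Polish group.
\end{thmi}

The proof also yields the version for general Polish groups. A measure is \textbf{locally finite} if the open sets of finite measure cover the space.

\begin{thmi}[{\cite[Thm.~5.5, Cor.~5.10]{Hoa}}; see Cor.~\ref{cor: lf}]\label{thmi: lf}
Suppose that a Polish group $G$ acts continuously on a Polish space $X$, and that $\lambda$ is an atomless, $\sigma$-finite, locally finite measure on $X$. Then $(\RG,\tau_m^o)$ is a Polish group. When the action preserves $\lambda$ and is essentially free, it defines a topological embedding of $G$ into $\RG$.
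\end{thmi}

In \cite{Hoa}, Theorem~\ref{thmi: lc} rests on two earlier results. A theorem of Hoareau and Le Maître \cite[Thm.~4.4]{HLM} replaces the action by a continuous one on a locally compact space $Y$ with a Radon measure. A theorem of Papangelou (see \cite[Prop.~3.13]{Hoa}) then identifies the weak topology with convergence in measure of maps $Y\to Y$.

We use neither. We show that the graph of $\Phi:\RGt\to\RG$ is a closed subgroup of $\Lzero(X,\lambda,G)\rtimes\Aut(X,\lambda)$, homeomorphic to $\RGt$. This only requires countably many sets of finite measure which separate points and are open \emph{along each orbit}. For locally compact $G$ such sets are explicit: given $K\subseteq G$ and $B\subseteq X$ of finite measure, take the points which more than half of $K$ sends into $B$.

Two ingredients are borrowed. The passage from $\RGt$ to its quotient $\RG$ is that of \cite{CLM}. Averaging over the group to separate points is an idea of Varadarajan \cite{Var}, and it is the starting point of the construction of the Radon model in \cite{HLM}. Our Lemma~\ref{lem: majority} is a version of that first step for sets, and the rest of the construction turns out to be unnecessary.

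We then turn to uniqueness, which was established in \cite[Thm.~4.7]{CLM} for probability measures.

\begin{thmi}[{\cite[Sec.~6.1--6.3]{Hoa}}; see Thm.~\ref{thm: unique}]\label{thmi: unique}
If an ergodic full group on a standard $\sigma$-finite space has a Polish group topology, then this topology is unique, finer than the weak topology and coarser than the uniform topology.
\end{thmi}

For uniqueness and the comparison with the weak topology we keep Kallman's argument \cite{Kal}, as do \cite{CLM,LM,Hoa}, and we give it in full. The long part of the proof in \cite{Hoa} is the comparison with the uniform topology. It goes through the $114$-Steinhaus property, whose proof follows Kittrell--Tsankov \cite{KT} and Fremlin and uses the Hopf decomposition, Rokhlin's lemma and Ryzhikov's theorem on three involutions. We replace all of this by one observation: a uniformly convergent sequence lies in a subgroup which is Polish for the uniform topology, and there the closed graph theorem applies. The Steinhaus property also gives information on separable topologies which are not Polish. That is not part of Theorem~\ref{thmi: unique}, and we do not reprove it.

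Sections~\ref{sec: orbit} and~\ref{sec: unique} are independent of each other, and no result of \cite{Hoa}, \cite{HLM} or \cite{CLM} is assumed.

\section{Prerequisites}\label{sec: prereq}

\subsection{Topologies and classical facts}

Let $\MAlgf(X,\lambda)$ be the space of Borel sets of finite measure modulo null sets, with the metric $\lambda(A\Delta B)$. The \textbf{weak topology} $\tau_w$ on $\Aut(X,\lambda)$ is that of pointwise convergence on $\MAlgf(X,\lambda)$, and it is our default topology. For a Polish space $Z$ with a compatible metric $d\leqslant 1$, let $\Lzero(X,\lambda,Z)$ be the space of measurable maps $X\to Z$ modulo null sets. We always choose Borel representatives. \textbf{Convergence in measure} is defined by the pseudometrics
\[
\tilde d_C(f,f')=\int_C d(f(x),f'(x))\,d\lambda(x),\qquad \lambda(C)<\infty .
\]
We rely on the following standard facts.

\begin{itemize}\setlength\itemsep{0em}
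\item[(F1)] $\Aut(X,\lambda)$ is a Polish group (see \cite[Prop.~2.2]{LM}). So is $\Lzero(X,\lambda,G)$ under the pointwise product, for any Polish group $G$. A sequence which converges in measure has a subsequence which converges almost everywhere to the same limit \cite[Prop.~6 and~7]{Moo}.
\item[(F2)] For a $\sigma$-finite measure on a standard Borel space, a ring of sets of finite measure is dense in $\MAlgf$ if it generates the Borel $\sigma$-algebra and contains a countable cover of the space \cite[\S13, Thm.~D]{Hal}. In particular $\MAlgf$ is separable.
\item[(F3)] (Lusin--Suslin) Borel injections between standard Borel spaces map Borel sets to Borel sets \cite[Sec.~15.A]{Kec}.
\item[(F4)] (Jankov--von Neumann) A Borel subset of $X\times Z$ which projects onto $X$ contains the graph of a $\lambda$-measurable map $X\to Z$ \cite[Thm.~18.1 and~21.10]{Kec}.
\item[(F5)] The quotient of a Polish group by a closed normal subgroup is a Polish group \cite[Prop.~1.2.3]{BK}.
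\item[(F6)] (Banach--Pettis) A homomorphism between Polish groups is continuous if preimages of open sets have the Baire property, in particular if they are analytic \cite[Thm.~9.10 and~21.6]{Kec}.
\end{itemize}

In this section and the next, $\lambda$ may also be a nonzero finite measure.

\subsection{A semidirect product}

The next lemma is routine; see \cite[Prop.~2.9]{CLM} for probability measures.

\begin{lem}\label{lem: composition}
For every Polish space $Z$, the map $(f,T)\mapsto f\circ T$ from $\Lzero(X,\lambda,Z)\times\Aut(X,\lambda)$ to $\Lzero(X,\lambda,Z)$ is continuous.
\end{lem}

\begin{proof}
Let $(f_n,T_n)\to(f,T)$ and $\lambda(C)<\infty$. A change of variables gives
\[
\tilde d_C(f_n\circ T_n,f\circ T_n)\leqslant \tilde d_{T(C)}(f_n,f)+\lambda(T_n(C)\setminus T(C))\longrightarrow 0 .
\]
Given $\varepsilon>0$, split $C$ into countably many Borel sets $C_i$ such that $f(T(C_i))$ has diameter at most $\varepsilon$. Then
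\[
\tilde d_C(f\circ T_n,f\circ T)\leqslant \varepsilon\lambda(C)+\sum_i\lambda(T_n(C_i)\setminus T(C_i)).
\]
The $i$-th term of the sum tends to $0$ and is at most $\lambda(C_i)$, so the sum tends to $0$.
\end{proof}

By Lemma~\ref{lem: composition} and (F1), the usual semidirect product operations
\[
(f,S)(f',T)=\big((f\circ T)f',\,ST\big),\qquad (f,S)\inv=\big((f\circ S\inv)\inv,\,S\inv\big)
\]
make the product space $\Lzero(X,\lambda,G)\times\Aut(X,\lambda)$ a Polish group, for any Polish group $G$. Here $G$-valued maps are multiplied and inverted pointwise. We denote this group by $\Lzero(X,\lambda,G)\rtimes\Aut(X,\lambda)$.

\section{Polish topologies on orbit full groups}\label{sec: orbit}

Throughout this section we fix a Borel action of a Polish group $G$ on $X$. It is not assumed to preserve $\lambda$ unless we say so.

\subsection{Sets which are open along orbits}

\begin{defi}
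A Borel set $A\subseteq X$ is \textbf{orbit-open} if $\{g\in G\mid g\cdot x\in A\}$ is open for every $x\in X$. A family of subsets of $X$ is \textbf{separating} if, whenever $x\neq y$, one of its members contains $x$ but not $y$.
\end{defi}

\begin{thm}\label{thm: criterion}
If there is a countable separating family $\mathcal A$ of orbit-open sets of finite measure, then $(\RG,\tau_m^o)$ is a Polish group.
\end{thm}

\begin{proof}
The formulas above show that
\[
\Gamma=\{(f,T)\mid T(x)=f(x)\cdot x\text{ for almost every }x\}
\]
is a subgroup of $\Lzero(X,\lambda,G)\rtimes\Aut(X,\lambda)$. The first projection is a continuous bijection $p:\Gamma\to\RGt$. The second projection is a continuous homomorphism $q:\Gamma\to\Aut(X,\lambda)$, and $q=\Phi\circ p$. Its image is $\RG$, by (F4) applied to $\{(x,g)\mid g\cdot x=T(x)\}$ for each $T\in\RG$.

Suppose that $(f_n,T_n)\in\Gamma$ and that $f_n\to f$ almost everywhere. Since the members of $\mathcal A$ are orbit-open, for almost every $x$ and every $A\in\mathcal A$ we have
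\begin{equation}\label{eq: key}\tag{$*$}
f(x)\cdot x\in A\quad\Longrightarrow\quad T_n(x)\in A\ \text{ for all large }n.
\end{equation}

\emph{(1) $\Gamma$ is closed.} Let $(f_n,T_n)\in\Gamma$ converge to $(f,T)$. We may assume that $f_n\to f$ almost everywhere. For $A\in\mathcal A$, Lemma~\ref{lem: composition} shows that $\mathbf 1_A\circ T_n\to\mathbf 1_A\circ T$ in measure, hence almost everywhere along a subsequence. So by \eqref{eq: key}, for almost every $x$, each $A\in\mathcal A$ which contains $f(x)\cdot x$ also contains $T(x)$. As $\mathcal A$ is separating, these two points are equal.

\medskip
\emph{(2) $p$ is a homeomorphism.} Let $(f_n,T_n)$ and $(f,T)$ be in $\Gamma$, with $f_n\to f$. We must show that $T_n\to T$. It is enough to do so along some subsequence of any given subsequence, so we may assume that $f_n\to f$ almost everywhere. Let
\[
\mathcal D=\{A\in\MAlgf(X,\lambda)\mid \lambda(T_n\inv(A)\,\Delta\, T\inv(A))\to0\}.
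\]
This is a closed ring of sets, because the maps $T_n\inv$ and $T\inv$ are isometries which respect unions and differences. For $A\in\mathcal A$, the sets $T_n\inv(A)$ and $T\inv(A)$ have the same finite measure, so \eqref{eq: key} and dominated convergence give
\[
\lambda(T_n\inv(A)\,\Delta\, T\inv(A))=2\lambda(T\inv(A)\setminus T_n\inv(A))\longrightarrow0 .
\]
Thus $\mathcal A\subseteq\mathcal D$. Being separating, $\mathcal A$ covers $X$, and it generates the Borel $\sigma$-algebra by (F3) applied to $x\mapsto(\mathbf 1_A(x))_{A\in\mathcal A}$. By (F2), $\mathcal D=\MAlgf(X,\lambda)$. This means that $T_n\inv\to T\inv$, so $T_n\to T$.

\medskip
By (1), $\Gamma$ is a Polish group. By (2), $q$ identifies $(\RG,\tau_m^o)$ with $\Gamma/\ker q$, which is a Polish group by (F5).
\end{proof}

\subsection{Locally finite measures}

The action is \textbf{essentially free} if it is free on some invariant conull set.

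\begin{cor}\label{cor: lf}
If $X$ is a Polish space, the action is continuous and $\lambda$ is locally finite, then $(\RG,\tau_m^o)$ is a Polish group. If the action is also measure-preserving and essentially free, then the homomorphism $G\to\RG$ which it defines is a topological embedding.
\end{cor}

\begin{proof}
In a countable basis of $X$, the members of finite measure still form a basis. They are separating and orbit-open, so Theorem~\ref{thm: criterion} applies.

If the action preserves $\lambda$, the constant maps form a homeomorphic copy of $G$ inside $\RGt$. If it is essentially free, the quotient map $\Phi:\RGt\to\RG$ is injective, hence a homeomorphism.
\end{proof}

\subsection{Locally compact groups}

\begin{lem}\label{lem: majority}
If $G$ is locally compact and the action preserves $\lambda$, then there is a countable separating family of orbit-open sets of finite measure.
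\end{lem}

\begin{proof}
Let $m$ be a right Haar measure on $G$, and let $\mathcal K$ be a countable family of Borel sets which is dense in $\MAlgf(G,m)$. Since $X$ is standard and $\lambda$ is $\sigma$-finite, there is a countable separating family $\mathcal B$ of Borel subsets of $X$ of finite measure. For $B\in\mathcal B$ and $K\in\mathcal K$, put
\[
B_x=\{g\in G\mid g\cdot x\in B\},\qquad
A_{K,B}=\{x\in X\mid m(K\cap B_x)>\tfrac12 m(K)\}.
\]
We check that the sets $A_{K,B}$ are as required.

\emph{They have finite measure.} By Tonelli's theorem and the invariance of $\lambda$, the function $x\mapsto m(K\cap B_x)$ is Borel with integral $m(K)\lambda(B)$. So $A_{K,B}$ is Borel and $\lambda(A_{K,B})\leqslant2\lambda(B)$.

\emph{They are orbit-open.} We have $B_{h\cdot x}=B_xh\inv$, so $m(K\cap B_{h\cdot x})=m(Kh\cap B_x)$. This depends continuously on $h$, by continuity of translation in $\mathrm L^1(G,m)$.

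\emph{They are separating.} Let $x\neq y$. Then $g\cdot x\neq g\cdot y$ for all $g$, so the countably many sets $B_x\setminus B_y$, for $B\in\mathcal B$, cover $G$. One of them therefore contains a Borel set $E$ with $0<m(E)<\infty$. Choose $K\in\mathcal K$ with $m(K\Delta E)<m(E)$, that is, with $m(K\setminus E)<m(K\cap E)$. Then
\[
m(K\cap B_y)\leqslant m(K\setminus E)<\tfrac12m(K)<m(K\cap E)\leqslant m(K\cap B_x),
\]
so $A_{K,B}$ contains $x$ but not $y$.
\end{proof}

Together with Theorem~\ref{thm: criterion}, this proves Theorem~\ref{thmi: lc}.

\begin{cor}\label{cor: lc}
If $G$ is locally compact and the action preserves $\lambda$, then $(\RG,\tau_m^o)$ is a Polish group.\qed
\end{cor}

\begin{rem}
Step (1) in the proof of Theorem~\ref{thm: criterion} does not use that the members of $\mathcal A$ have finite measure. Any Borel action of a Polish group is continuous for some compatible Polish topology \cite[Thm.~5.2.1]{BK}, so $\Gamma$ is always closed. Hence \emph{every} orbit full group has a Polish group topology, that of $\Gamma/\ker q$. In the example of \cite[Sec.~5.2]{Hoa} where $\tau_m^o$ is not a Polish group topology, it is step (2) which fails.
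\end{rem}

\section{Uniqueness of the Polish topology on an ergodic full group}\label{sec: unique}

We fix an ergodic full group $\GG$ on a standard $\sigma$-finite space $(X,\lambda)$. All subsets of $X$ are Borel and are considered modulo null sets. We write
\[
\GG_A=\{T\in\GG\mid T=\id\text{ outside }A\},\qquad \GG_{(A,B)}=\{T\in\GG\mid T(A)\subseteq B\}.
\]

\subsection{Comparison with the weak topology}

This subsection consists of a standard exhaustion argument followed by Kallman's argument.

\begin{lem}\label{lem: exchange}
Let $A$ and $B$ be disjoint, with $\lambda(A)<\infty$ and $\lambda(A)\leqslant\lambda(B)$. There is $U\in\GG$ such that $U^2=\id$, $U(A)\subseteq B$, and $U=\id$ outside $A\cup U(A)$.
\end{lem}

\begin{proof}
Take a maximal family of pairs $(A_i,T_i)$ with $T_i\in\GG$, such that the $A_i$ are disjoint non-null subsets of $A$ and the $T_i(A_i)$ are disjoint subsets of $B$. It is countable. The remainders $A'=A\setminus\bigcup_iA_i$ and $B'=B\setminus\bigcup_iT_i(A_i)$ satisfy $\lambda(A')\leqslant\lambda(B')$. If $A'$ were non-null, the essential union of its $\GG$-translates would be conull by ergodicity. Some translate would then meet $B'$ in a non-null set, contradicting maximality. So $A'$ is null, and we let $U$ be $T_i$ on $A_i$, $T_i\inv$ on $T_i(A_i)$, and the identity elsewhere.
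\end{proof}

\begin{prop}\label{prop: weak}
Every Polish group topology $\tau$ on $\GG$ is finer than $\tau_w$.
\end{prop}

\begin{proof}
The groups $\GG_A$ and $\GG_B$ commute elementwise if and only if $A\cap B$ is null. Indeed, if $A\cap B$ is non-null, it contains three disjoint sets $C_1,C_2,C_3$ of equal finite positive measure, and the involutions of Lemma~\ref{lem: exchange} exchanging $C_1$ with $C_2$ and $C_2$ with $C_3$ do not commute. Hence $T\in\GG_{(A,B)}$ if and only if $TUT\inv$ commutes with $V$ for all $U\in\GG_A$ and $V\in\GG_{X\setminus B}$. So $\GG_{(A,B)}$ is $\tau$-closed.

Let $\lambda(A)<\infty$ and $\varepsilon>0$, and choose $B=A\sqcup D$ with $\lambda(D)=\varepsilon$. We claim that
\[
F_\varepsilon^A:=\{T\in\GG\mid\lambda(T(A)\setminus A)\leqslant\varepsilon\}=\GG_{(A,A)}\cdot\GG_{(A,B)} .
\]
If $S(A)\subseteq A$ and $T(A)\subseteq B$, then $ST(A)\setminus A\subseteq S(D)$, which gives one inclusion. Conversely, if $T\in F^A_\varepsilon$, then $\lambda(T(A)\setminus B)\leqslant\lambda(D\setminus T(A))$. Applied to these two sets, Lemma~\ref{lem: exchange} gives $U$ with $U(A)=A$ and $UT(A)\subseteq B$, and we have $T=U(UT)$.

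Each $F_\varepsilon^A$ is thus a product of two $\tau$-closed sets, so it is $\tau$-analytic. Finite intersections of these sets form a basis of $\tau_w$-neighbourhoods of the identity in $\GG$. By Lindelöf's lemma, every $\tau_w$-open subset of $\GG$ is a countable union of translates of such intersections, hence is $\tau$-analytic. By (F6), the inclusion $(\GG,\tau)\to\Aut(X,\lambda)$ is continuous.
\end{proof}

The following consequence is an instance of the closed graph theorem for Polish groups.

\begin{cor}\label{cor: closed graph}
Let $\tau$ be a Polish group topology on $\GG$ and let $H$ be a Polish group. Every $\tau_w$-continuous homomorphism $\pi:H\to\GG$ is $\tau$-continuous.
\end{cor}

\begin{proof}
By Proposition~\ref{prop: weak} and (F3), each $\tau$-open set is Borel in $\Aut(X,\lambda)$. Its preimage under $\pi$ is therefore Borel, and (F6) applies.
\end{proof}

\subsection{Comparison with the uniform topology}

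Fix a probability measure $\mu$ equivalent to $\lambda$. The metric $d_\mu(S,T)=\mu(\{x\mid S(x)\neq T(x)\})$ induces a group topology on $\Aut(X,\lambda)$, the \textbf{uniform topology} $\tau_u$. It is finer than $\tau_w$. Indeed, if $\lambda(A)<\infty$, then
\[
\lambda(S(A)\,\Delta\,T(A))\leqslant2\lambda(\{x\in A\mid S(x)\neq T(x)\}),
\]
and the finite measure $\lambda_{\restriction A}$ is absolutely continuous with respect to $\mu$.

We cannot take $H=(\GG,\tau_u)$ in Corollary~\ref{cor: closed graph}, as this group need not be separable. But continuity can be tested on sequences, so the familiar reduction to separable subgroups is available. The completeness argument below is classical; compare \cite[Lem.~5.4]{Dye}.

\begin{lem}\label{lem: separable}
Every countable subset of $\GG$ lies in a subgroup of $\GG$ which is Polish for $\tau_u$.
\end{lem}

\begin{proof}
The $\tau_u$-closure in $\GG$ of a countable subgroup is a separable subgroup. So it suffices to show that the compatible metric $\rho(S,T)=d_\mu(S,T)+d_\mu(S\inv,T\inv)$ is complete on $\GG$.

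Let $T_n\in\GG$ satisfy $\sum_n\rho(T_n,T_{n+1})<\infty$. By the Borel--Cantelli lemma, the sequences $T_n(x)$ and $T_n\inv(x)$ are eventually constant for all $x$ in a conull set, which we may take to be invariant under every $T_n$. Their limits define mutually inverse bijections $T$ and $T\inv$ of this set. Since $T$ agrees with some $T_n$ on each piece of a countable partition, it preserves $\lambda$ and belongs to $\GG$. By construction $\rho(T_n,T)\to0$.
\end{proof}

\begin{thm}\label{thm: unique}
Let $\tau$ be a Polish group topology on $\GG$. Then $\tau_w\subseteq\tau\subseteq\tau_u$ on $\GG$, and $\GG$ has no other Polish group topology.
\end{thm}

\begin{proof}
The first inclusion is Proposition~\ref{prop: weak}. For the second, let $T_n\to T$ in $(\GG,\tau_u)$. By Lemma~\ref{lem: separable}, $T$ and all the $T_n$ lie in a subgroup $H$ which is Polish for $\tau_u$. The inclusion $(H,\tau_u)\to\GG$ is $\tau_w$-continuous, hence $\tau$-continuous by Corollary~\ref{cor: closed graph}. So $T_n\to T$ for $\tau$. As $\tau_u$ is metrizable, this gives $\tau\subseteq\tau_u$.

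Finally, let $\tau'$ be a Polish group topology on $\GG$. The identity map $(\GG,\tau')\to\GG$ is $\tau_w$-continuous by Proposition~\ref{prop: weak}, so $\tau\subseteq\tau'$ by Corollary~\ref{cor: closed graph}. By symmetry $\tau=\tau'$.
\end{proof}

\begin{thebibliography}{HLM24}

\bibitem[BK96]{BK} H.~Becker and A.~S.~Kechris. \emph{The descriptive set theory of Polish group actions}. London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem[CLM16]{CLM} A.~Carderi and F.~Le Maître. More Polish full groups. \emph{Topology Appl.} 202 (2016), 80--105. arXiv:1411.5976.

\bibitem[Dye59]{Dye} H.~A.~Dye. On groups of measure preserving transformations.~I. \emph{Amer. J. Math.} 81 (1959), 119--159.

\bibitem[Hal50]{Hal} P.~R.~Halmos. \emph{Measure theory}. Van Nostrand, 1950.

\bibitem[Hoa25]{Hoa} F.~Hoareau. Polish full groups preserving an infinite measure. arXiv:2511.20786, 2025.

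\bibitem[HLM24]{HLM} F.~Hoareau and F.~Le Maître. Spatial models for boolean actions in the infinite measure-preserving setup. arXiv:2406.02401, 2024.

\bibitem[Kal85]{Kal} R.~R.~Kallman. Uniqueness results for groups of measure preserving transformations. \emph{Proc. Amer. Math. Soc.} 95 (1985), 87--90.

\bibitem[Kec95]{Kec} A.~S.~Kechris. \emph{Classical descriptive set theory}. Grad. Texts in Math. 156, Springer, 1995.

\bibitem[KT10]{KT} J.~Kittrell and T.~Tsankov. Topological properties of full groups. \emph{Ergodic Theory Dynam. Systems} 30 (2010), 525--545.

\bibitem[LM22]{LM} F.~Le Maître. Polish topologies on groups of non-singular transformations. \emph{J. Log. Anal.} 14 (2022). arXiv:2110.07289.

\bibitem[Moo76]{Moo} C.~C.~Moore. Group extensions and cohomology for locally compact groups.~III. \emph{Trans. Amer. Math. Soc.} 221 (1976), 1--33.

\bibitem[Var63]{Var} V.~S.~Varadarajan. Groups of automorphisms of Borel spaces. \emph{Trans. Amer. Math. Soc.} 109 (1963), 191--220.

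\end{thebibliography}

\end{document}
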